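\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sharp Harnack type inequality for singular Liouville equations]
{A short proof of the sharp Harnack type inequality\\ for singular Liouville type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and direct proof of Cosentino's inequality
$\sup_A u+\sqrt{\sigma}\,\inf_\Omega u\leq C$ for solutions of
\[
-\Delta u=|x|^{2\alpha}K(x)e^{u}\qquad\text{in }\ \Omega\subset\R^2,
\]
where $\alpha\in(-1,0]$, $0<a\leq K\leq b$, and $K(x)/K(y)\leq\overline\sigma+B/|\log|x-y||$ for nearby points. No blow-up analysis is needed. An isoperimetric inequality gives a first order differential inequality for the mass of concentric discs, and the theorem follows by integrating it. The constant is explicit, and the proof includes the endpoint $\sigma=\overline\sigma$, which Cosentino left open.
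\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain and let $\alpha\in(-1,0]$. We study the equation
\begin{equation}\label{eq}
-\Delta u=|x|^{2\alpha}K(x)e^{u}\qquad\text{in }\ \Omega,
\end{equation}
with a measurable coefficient $K$ such that
\begin{equation}\label{K0}
0<a\leq K(x)\leq b<+\infty .
\end{equation}
A solution is a function $u\in L^1_{loc}(\Omega)$ for which the right hand side is locally integrable and \eqref{eq} holds in the sense of distributions. Brezis and Merle \cite{BM} showed that then $e^u\in L^p_{loc}(\Omega)$ for all finite $p$. Elliptic regularity \cite{GT} therefore puts $u$ in $W^{2,q}_{loc}(\Omega)$ for some $q>1$, and in $W^{2,p}_{loc}(\Omega\setminus\{0\})$ for all finite $p$. In particular $u$ is continuous, and it is $C^1$ away from the origin.

Equation \eqref{eq} prescribes the curvature of a conformal metric with a conical point \cite{Tr}, and it also governs vortices in self-dual gauge theories \cite{Ta}. A basic a priori estimate for it is the ``$\sup+\inf$'', or Harnack type, inequality
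\begin{equation}\label{si}
\sup_A u+C_1\inf_\Omega u\leq C_2,\qquad A\subset\Omega\ \text{ compact}.
\end{equation}
For $\alpha=0$, Shafrir \cite{Sh} proved \eqref{si} for some $C_1=C_1(a,b)$, answering a question in \cite{BM}. Brezis, Li and Shafrir \cite{BLS} reached $C_1=1$ for Lipschitz $K$ by moving planes. Chen and Lin \cite{CL} then considered the condition
\begin{equation}\label{K1}
\frac{K(x)}{K(y)}\leq\overline\sigma+\frac{B}{|\log|x-y||}\qquad\text{for }\ 0<|x-y|\leq\overline\rho,
\end{equation}
where $\overline\sigma\geq1$, $B\geq0$ and $0<\overline\rho\leq\frac12$. They obtained $C_1=\sqrt{\overline\sigma}$ by blow-up and symmetrization.

For $\alpha\in(-1,0)$, the counterparts of \cite{Sh} and \cite{BLS} are due to Bartolucci \cite{B10,B12}. Under \eqref{K1}, Cosentino \cite{Co} proved \eqref{si} for every $C_1>\sqrt{\overline\sigma}$ and asked whether $C_1=\sqrt{\overline\sigma}$ is allowed. The question is recalled in \cite{BCW}, and we know of no earlier answer. Bartolucci and Cosentino \cite{BCo} have recently settled the case $\alpha>0$ with Lipschitz $K$, which we do not treat.

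We prove the following statement. For $\sigma>\overline\sigma$ it is \cite[Theorem 1.1]{Co}, and for $\sigma=\overline\sigma$ it solves \cite[Open Problem 1]{Co}.

\begin{theorem}\label{main}
Let $I\subset(-1,0]$ and $A\subset\Omega$ be compact, and let $\sigma\geq\overline\sigma$. There is a constant $C=C(a,b,A,\Omega,\overline\rho,\sigma,B,I)$ such that
\begin{equation}\label{supinf}
\sup_A u+\sqrt{\sigma}\,\inf_\Omega u\leq C
\end{equation}
whenever $\alpha\in I$, $K$ satisfies \eqref{K0} and \eqref{K1}, and $u$ solves \eqref{eq}.
\end{theorem}

If $|K(x)-K(y)|\leq H|x-y|^\tau$ with $0<\tau\leq1$, then \eqref{K1} holds with $\overline\sigma=1$, $\overline\rho=\frac12$ and $B=H/(a\tau)$. This gives the following consequence.

\begin{corollary}
Let $A$ and $I$ be as above and let $\alpha\in I$. If $K$ satisfies \eqref{K0} and this H\"older condition, then all solutions of \eqref{eq} satisfy
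\[
\sup_Au+\inf_\Omega u\leq C(a,b,A,\Omega,H,\tau,I).
\]
\end{corollary}

We now describe the method. The proof in \cite{Co} is by contradiction and blow-up. It separates three regimes, according to the position of the singularity relative to the bubble. It relies on the description of entire solutions of least mass \cite{CL,B13}, on weighted rearrangements, on decay estimates in neck regions, and on the earlier inequalities of type \eqref{si} from \cite{CL} and \cite{B10}.

We use none of these. Fix any $x_0\in A$, and let $m(r)$ be the integral of $|x|^{2\alpha}Ke^u$ over the disc of centre $x_0$ and radius $r$. Suppose for a moment that $B=0$. An isoperimetric inequality of Bol type, applied to this disc, gives
\begin{equation}\label{logistic}
\frac{4\pi b}{a}\;r\,m'(r)\ \geq\ m(r)\Big(\big(1+\tfrac1{\sqrt{\overline\sigma}}\big)\beta(r)-m(r)\Big),
\end{equation}
where $\beta(r)$ is $4\pi(1+\alpha)$ if the disc contains the origin and $4\pi$ otherwise. By Green's formula, the circular means of $u$ are determined by $\int m(r)\,dr/r$, and \eqref{logistic} controls this integral. We integrate once over the radii where $m$ is small, and once over the others. The position of the singularity enters only through $\beta(r)$, so it causes no division into cases.

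Several ingredients come from earlier work. Following a circular mean of $u$, corrected by a multiple of $\log r$, is Shafrir's idea \cite{Sh}. Pointwise bounds at small mass by isoperimetric methods go back to Bandle \cite{Ba} and Suzuki \cite{Su}. So does the proof of Bol's inequality by harmonic lifting and level sets; see \cite{BCa} for singular weights. The computation which produces the factor $1+\sqrt{\inf K/\sup K}$ is that of Chen and Lin \cite{CL} and Bartolucci \cite{B13}. We use it in the form without rearrangements given by Fang and Lai \cite{FL}. Finally, a differential inequality resembling \eqref{logistic}, and the use of \eqref{K1} only up to a square root scale, appear in \cite{CL,Co}. There the unknown is the mass of the \emph{superlevel sets} of a rescaled solution, and much work is needed to compare these sets with discs. Our contribution is to obtain the inequality for the discs themselves, at all radii and around every point, and to observe that it then implies the theorem with no further estimate.

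The plan of the paper is the following. Theorem \ref{main} is proved in Section \ref{secproof}. Section \ref{secrem} comments on the endpoint and recalls why it is optimal. The appendix, Section \ref{secapp}, contains full proofs of the Bol type inequality and of the case of Huber's inequality on which it rests.

\section{Proof of Theorem \ref{main}}\label{secproof}

Condition \eqref{K1} remains true when $\overline\sigma$ is increased, so we may take $\sigma=\overline\sigma$. Fix $x_0\in A$ and put
\[
\theta=\frac1{\sqrt{\overline\sigma}},\qquad \Lambda=\frac{4\pi b}{a},\qquad R=\frac12\min\{\overline\rho,\ \mathrm{dist}(A,\partial\Omega)\}.
\]
For $0<r\leq R$, let $D_r=\{|x-x_0|<r\}$, let $\overline u(r)$ be the mean of $u$ on $\partial D_r$, and set
\[
m(r)=\int_{D_r}|x|^{2\alpha}Ke^u\,dx,\qquad
\beta(r)=\begin{cases}4\pi&\text{if } r\leq|x_0|,\\ 4\pi(1+\alpha)&\text{if } r>|x_0|,\end{cases}
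\]
\[
\psi(r)=2\log r+2\alpha\log\max\{r,|x_0|\},\qquad G(r)=\overline u(r)+(1+\theta)\psi(r).
\]
The function $m$ is positive, increasing and absolutely continuous, with $m(0^+)=0$. Green's formula reads
\begin{equation}\label{green}
u(x_0)-\overline u(r)=\frac1{2\pi}\int_0^r m(s)\,\frac{ds}{s}.
\end{equation}
Since $2\pi r\psi'(r)=\beta(r)$ for $r\neq|x_0|$, it follows that
\begin{equation}\label{Gprime}
2\pi r\,G'(r)=\delta(r),\qquad\text{where }\ \delta(r):=(1+\theta)\beta(r)-m(r).
\end{equation}
Our goal is an upper bound for $\theta u(x_0)+G(R)$.

\subsection{The differential inequality}
Let $\theta_r=(\inf_{D_r}K/\sup_{D_r}K)^{1/2}$. The Bol type inequality (Lemma \ref{bol}) and the Cauchy--Schwarz inequality give, for almost every $r\in(0,R)$,
\begin{equation}\label{ode}
\begin{aligned}
m(r)\big((1+\theta_r)\beta(r)-m(r)\big)
&\leq 2b\Big(\int_{\partial D_r}|x|^{\alpha}e^{u/2}\,dl\Big)^2\\
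&\leq 4\pi b\,r\int_{\partial D_r}|x|^{2\alpha}e^{u}\,dl\ \leq\ \Lambda\, r\,m'(r).
\end{aligned}
\end{equation}
We shall integrate \eqref{ode} on the two sides of the radius
\[
r_0=\max\{r\in(0,R]:\ m(r)\leq m_0\},\qquad\text{where }\ m_0=2\pi(1+\alpha).
\]

\subsection{The radii $r<r_0$}
Here $\beta-m\geq m_0$, so \eqref{ode} gives $m/r\leq\Lambda m'/m_0$. By \eqref{green},
\[
u(x_0)\leq\overline u(r_0)+\frac{\Lambda}{2\pi}=\overline u(r_0)+\frac{2b}{a}.
\]
The function $u+2\alpha\log|x|$ is superharmonic. Its mean on $D_{r_0}$ is therefore at least its mean on $\partial D_{r_0}$, which is $\overline u(r_0)+2\alpha\log\max\{r_0,|x_0|\}$. By Jensen's inequality,
\[
2\pi\geq m(r_0)\geq a\pi\, e^{\overline u(r_0)+\psi(r_0)}.
\]
These two estimates yield
\begin{equation}\label{inner}
\theta u(x_0)+G(r_0)\leq(1+\theta)\big(\overline u(r_0)+\psi(r_0)\big)+\frac{2b}{a}\leq(1+\theta)\log\frac2a+\frac{2b}{a}.
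\end{equation}

\subsection{The radii $r>r_0$}
We claim that
\begin{equation}\label{outer}
G(R)-G(r_0)\leq\frac{4b}{a}\log\frac{4}{1+\alpha}+2B.
\end{equation}
We may assume that $r_0<R$, so that $m(r_0)=m_0$. By \eqref{K1}, and because $s^{-1/2}$ is $\frac12$-Lipschitz on $[1,\infty)$,
\[
\theta_r\geq\Big(\overline\sigma+\frac{B}{|\log 2r|}\Big)^{-1/2}\geq\theta-\frac{B}{2|\log2r|}.
\]
Put $\widetilde m=\min\{m,8\pi\}$. Then, for almost every $r$,
\begin{equation}\label{deficit}
\delta(r)\leq\Lambda\,r\,(\log\widetilde m)'(r)+\frac{2\pi B}{|\log 2r|}.
\end{equation}
Where $m<8\pi$, this follows on dividing \eqref{ode} by $m$. Where $m\geq8\pi$, it holds because $\delta\leq0$.

Let $r_1=\sqrt{r_0R}$. The intervals $(r_0,r_1)$ and $(r_1,R)$ have the same measure $\log(R/r_1)$ with respect to $dr/r$. Moreover $\delta$ is decreasing, because $m$ increases and $\beta$ does not. Hence, by \eqref{Gprime} and \eqref{deficit},
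\[
\pi\big(G(R)-G(r_0)\big)=\frac12\int_{r_0}^{R}\delta\,\frac{dr}{r}\leq\int_{r_0}^{r_1}\delta\,\frac{dr}{r}
\leq\Lambda\log\frac{8\pi}{m_0}+2\pi B\,\frac{\log(R/r_1)}{|\log2r_1|}.
\]
The last fraction is at most $1$, since $R\leq\frac12$. This proves \eqref{outer}.

\subsection{Conclusion}
Adding \eqref{inner} and \eqref{outer}, we find
\begin{equation}\label{explicit}
\theta u(x_0)+\overline u(R)\leq(1+\theta)\Big(\log\frac2a-\psi(R)\Big)+\frac{2b}{a}\Big(1+2\log\frac4{1+\alpha}\Big)+2B.
\end{equation}
Now $\overline u(R)\geq\inf_\Omega u$, $\ \psi(R)\geq2\log R-2\log(1+\max_A|x|)$, and $\alpha\geq\min I>-1$. Dividing by $\theta$ and taking the supremum over $x_0\in A$ gives \eqref{supinf}. \qed

\section{Remarks and an explicit example}\label{secrem}

\begin{remark}
In \cite{Co} the endpoint is lost when a bubble forms at a point $x_0$ near the origin, on a scale much smaller than $|x_0|$. The argument there asks for the mass $4\pi(1+\theta)$ up to a very small error, while the isoperimetric constant drops to $4\pi(1+\alpha)$ once the origin is enclosed. Formula \eqref{Gprime} shows that this drop is harmless. At $r=|x_0|$ the slope of $\psi$ drops by the same factor, so that beyond this radius the mass $4\pi(1+\alpha)(1+\theta)$ is enough.
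\end{remark}

\begin{remark}
The example in \cite[Section 5]{Co} shows that $\sigma<\overline\sigma$ is not admissible. Let $\gamma=1+\alpha$, $\overline\sigma=b/a$, $\theta=\sqrt{a/b}$, and define $U$ by
\[
e^{U(x)}=\frac{8\gamma^2}{b}\cdot
\begin{cases}(1+|x|^{2\gamma})^{-2}&\text{if }|x|<1,\\
|x|^{2\gamma(\theta-1)}(1+|x|^{2\gamma\theta})^{-2}&\text{if }|x|\geq1.\end{cases}
\]
Then $u_n(x)=U(nx)+2\gamma\log n$ solves \eqref{eq} in the unit disc, with $K=b$ for $|x|<1/n$ and $K=a$ elsewhere. We have $u_n(0)=2\gamma\log n+O(1)$ and $\inf u_n=-2\gamma\theta\log n+O(1)$. Thus $u_n(0)+\sqrt\sigma\,\inf u_n\to+\infty$ if $\sigma<\overline\sigma$.
\end{remark}

\section{Appendix}\label{secapp}

For an open disc $D$ we write $\beta_D=4\pi(1+\alpha)$ if $0\in D$, and $\beta_D=4\pi$ otherwise.

\subsection{A Bol type lemma}
Besides the coarea formula, we use two standard facts about a function $v\in W^{2,p}_{loc}$, $p>2$, on a planar open set. Its second derivatives vanish almost everywhere on $\{\nabla v=0\}$ \cite[Lemma 7.7]{GT}. Its critical values form a null set (Sard's theorem in Sobolev spaces \cite{DP,Fi}).

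\begin{lemma}\label{bol}
Let $u$ solve \eqref{eq}, and let $D\Subset\Omega$ be a disc with $0\notin\partial D$ on which $0<a_1\leq K\leq b_1$. Put
\[
\vartheta=\sqrt{a_1/b_1},\qquad M=\int_D|x|^{2\alpha}Ke^u\,dx,\qquad L=\int_{\partial D}|x|^{\alpha}e^{u/2}\,dl .
\]
Then
\[
M\big((1+\vartheta)\beta_D-M\big)\leq 2b_1L^2 .
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta_D$. Let $h\in C(\overline D)$ be harmonic in $D$ and equal to $u$ on $\partial D$. Put $v=u-h$ and $W=|x|^{2\alpha}e^h$. Then $-\Delta v=KWe^v>0$ almost everywhere in $D$ and $v=0$ on $\partial D$, so $v>0$ in $D$. For $0\leq t\leq T:=\max v$, let
\[
\mu(t)=\int_{\{v>t\}}W\,dx,\qquad F(t)=\int_{\{v>t\}}KWe^v\,dx .
\]
Since $\Delta v\neq0$ almost everywhere, the set $\{\nabla v=0\}$ is null. By the coarea formula, $\mu$ and $F$ are therefore absolutely continuous on $[0,T]$, and for almost every $t$
\[
-\mu'(t)=\int_{\{v=t\}}\frac{W}{|\nabla v|}\,dl,\qquad F'(t)=k(t)\,e^t\mu'(t)\quad\text{with }\ a_1\leq k(t)\leq b_1 .
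\]
For almost every $t\in(0,T)$, the set $\{v=t\}$ contains neither the origin nor a critical point. It is then the $C^1$ boundary of $\{v>t\}\Subset D$, and the divergence theorem gives $F(t)=\int_{\{v=t\}}|\nabla v|\,dl$. By Lemma \ref{huber} below and the Cauchy--Schwarz inequality,
\[
\beta\mu(t)\leq\Big(\int_{\{v=t\}}W^{1/2}\,dl\Big)^2\leq-\mu'(t)F(t).
\]
Let $g(s)=\min\{(\beta-s)/a_1,\ (\beta-s)/b_1\}$. As $F'\leq0$, we obtain
\[
-\beta\,(e^t\mu)'\geq-e^t\mu'\,(\beta-F)=-F'\,\frac{\beta-F}{k}\geq-F'g(F).
\]
We integrate over $(0,T)$, using $\mu(T)=F(T)=0$ and $F(0)=M$. Applying Lemma \ref{huber} once more, now to $D$ itself, we get
\[
L^2\geq\beta\mu(0)\geq\int_0^Mg(s)\,ds .
\]
If $M\leq\beta$, then $2b_1\int_0^Mg=M(2\beta-M)$, and the lemma follows from $\vartheta\leq1$. If $\beta<M<(1+\vartheta)\beta$, then
\[
2b_1\int_0^Mg=\beta^2-\frac{(M-\beta)^2}{\vartheta^2}=\frac{M-(1-\vartheta)\beta}{\vartheta^2}\,\big((1+\vartheta)\beta-M\big),
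\]
and the lemma follows from $M-(1-\vartheta)\beta\geq\vartheta M\geq\vartheta^2M$. For larger $M$ there is nothing to prove.
\end{proof}

\subsection{Huber's inequality}
The next lemma is a special case of a classical theorem of Huber \cite{Hu}. For completeness we prove it by Hurwitz's Fourier series method \cite{Hw}.

\begin{lemma}\label{huber}
Let $D$ be a disc with $0\notin\partial D$, let $h\in C(\overline D)$ be harmonic in $D$, and let $W=|x|^{2\alpha}e^h$ with $\alpha\in(-1,0]$. Suppose that $\omega=D$, or that $\omega\Subset D$ is an open set with $C^1$ boundary and $0\notin\partial\omega$. Then
\[
\Big(\int_{\partial\omega}W^{1/2}\,dl\Big)^2\geq\beta_D\int_\omega W\,dx .
\]
\end{lemma}

\begin{proof}
The case $\omega=D$ follows by approximation with smaller concentric discs. If $\omega\Subset D$, then $\partial\omega$ consists of finitely many disjoint Jordan curves, whose interiors lie in $D$ and cover $\omega$. Since $(\sum\ell_j)^2\geq\sum\ell_j^2$ for $\ell_j\geq0$, we may assume that $\omega$ is the interior of one such curve. Let $\ell=\int_{\partial\omega}W^{1/2}\,dl$.

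Write $e^h=|f|^2$ with $f$ holomorphic in $D$. If $0\notin\omega$, let $\kappa=1$ and let $\Phi$ be a primitive of a branch of $z^\alpha f(z)$ near $\overline\omega$. If $0\in\omega$, let $\kappa=1+\alpha$ and take the multivalued primitive
\[
\Phi(z)=z^{1+\alpha}\int_0^1t^\alpha f(tz)\,dt .
\]
In both cases $4\pi\kappa\geq\beta_D$, $|\Phi'|^2=W$, and one positive turn along $\partial\omega$ multiplies $\Phi$ by $e^{2\pi i\kappa}$. The form $\overline\Phi\,d\Phi$ is thus single valued. In the second case its integral over $\{|z|=\varepsilon\}$ is $O(\varepsilon^{2+2\alpha})$, which tends to zero. So in both cases Stokes' theorem gives
\[
\int_\omega W\,dx=\frac1{2i}\int_{\partial\omega}\overline\Phi\,d\Phi .
\]
Parametrize $\partial\omega$ positively by $z(s)$, $0\leq s\leq2\pi$, in such a way that $\Phi(z(s))$ has constant speed $\ell/(2\pi)$. The function $e^{-i\kappa s}\Phi(z(s))$ is $C^1$ and periodic. If $c_n$, $n\in\mathbb Z$, are its Fourier coefficients, Parseval's identity yields
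\[
\int_\omega W\,dx=\pi\sum_n(n+\kappa)|c_n|^2,\qquad \ell^2=4\pi^2\sum_n(n+\kappa)^2|c_n|^2 .
\]
Therefore
\[
\ell^2-4\pi\kappa\int_\omega W\,dx=4\pi^2\sum_n n(n+\kappa)|c_n|^2,
\]
and every term is nonnegative because $0<\kappa\leq1$.
\end{proof}

\end{document}
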